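\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eh}{\hat{\mathbb E}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Small deflections of $n$ bodies]{Small Deflections and Hyperbolic
Scattering for the $n$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duignan, Moeckel, Montgomery and Yu proved that in the Newtonian $n$-body
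problem a generic incoming asymptotic velocity scatters to a set of outgoing
velocities with nonempty interior in the energy sphere. We give a short proof
which needs only the implicit function theorem and the rank theorem, and which
applies to every non-collinear incoming velocity. The first-order deflection is
the gradient of a sum of logarithms. If its Hessian were degenerate on an open
set, this function would be affine along a line, and its logarithmic growth
rules that out. An appendix treats collinear velocities, so that no genericity
assumption remains.
\end{abstract}

\maketitle

\section{Introduction and Overview}

Consider $n\ge2$ gravitating point masses in $\R^d$, $d\ge2$. Write $\E$ for the
space of centered configurations and $\Eh$ for its collision-free part. A
solution $q:\R\to\Eh$ of Newton's equations is \emph{bi-hyperbolic} if the limits
$$A=\lim_{t\to-\infty}\dot q(t),\qquad A'=\lim_{t\to+\infty}\dot q(t)$$
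exist and belong to $\Eh$. These vectors are the leading coefficients of Chazy's
expansions \cite{Chazy} of $q$ in the past and in the future. Let $\HS(A)$ be
the set of all $A'$ which occur together with a given $A$. By conservation of
energy it is a subset of the sphere
$$S_A=\{A'\in\E:\|A'\|=\|A\|\}$$
of the mass norm. {\it How much of this sphere does it fill?}

Two bodies show what to expect. If their relative speed at infinity is $v$ and
their impact parameter is $p$, then the relative velocity turns through the
angle $\theta$ given by $\tan(\theta/2)=(m_1+m_2)/(v^2p)$. So distant
encounters already produce an open set of outgoing velocities. To leading order
the deflection is proportional to $1/p$, the derivative of $\log p$.

We follow the same picture for $n$ bodies. Starting from the configuration
$b/\ep$, with $\ep>0$ small, there is a solution with incoming velocity $A$ and
outgoing velocity
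$$A'=A+\ep\nabla W(b)+O(\ep^2),$$
where $-W$ is a positive combination of the logarithms of the impact parameters
of all the pairs. The task is to find a point where the Hessian of $W$ is
nondegenerate. We do this without computing the Hessian. Where a gradient map
has constant rank its fibers are flat, so degeneracy would make the slope of
$W$ constant along some line $b+s\beta$. But for non-collinear $A$ this slope
is a rational function asymptotic to a nonzero multiple of $1/s$.

Section~\ref{sec_scale} fixes notation and introduces $\ep$.
Section~\ref{sec_lines} constructs the solutions. Section~\ref{sec_scattering}
carries out the argument just described and proves the following result, in the
sharper form of Theorem~\ref{th_main}.

\begin{theorem*}
Let $A\in\Eh$ be non-collinear, or let $n=2$. Then $\HS(A)$ contains a nonempty
open subset of $S_A$ which has $A$ in its closure.
\end{theorem*}

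The appendix is not used in this proof. It adds a second-order computation
which gives the same conclusion for collinear $A$, and hence for every
$A\in\Eh$.

\medskip
{\sc Related Work.} For generic $A$, and for planar non-collinear $A$, the
theorem is due to Duignan, Moeckel, Montgomery and Yu
\cite[Theorems 5.1(vii), 5.5, 5.6]{DMMY}; we quote the numbering of the arXiv
version. Theirs is the only earlier proof we know. It attaches a McGehee
boundary at infinity and linearizes the flow analytically near the equilibria
there, using stable manifolds and Brushlinskaya's normal form theorem. It then
evaluates an integrated Hessian block by block at planar configurations, and
reaches other configurations by analytic continuation, off the zero set of an
unspecified determinant. None of these steps is needed here. We keep from
\cite{DMMY} the plan of perturbing free motion, the first-order integral (their
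Lemma~5.1), and an elementary fact about configurations with parallel sides
(their Lemma~5.2, in the plane). We prove what we use.

Fixed point constructions of small-angle scattering are standard for regular
potentials; see Novikov \cite{Novikov} and, in the long-range case, Jollivet
\cite{Jollivet}. So is the device of prescribing the position at a finite time
and the velocity at infinity \cite{DG,Jollivet}. For long-range $n$-body
scattering theory see also \cite{FKM}. The flatness of the fibers of a gradient
map is a classical observation, found in Hartman and Nirenberg \cite{HN}. We
include its short proof.

In other directions, Maderna and Venturelli \cite{MV} construct hyperbolic
motions with any initial configuration and any limit shape. Moeckel
\cite{Moeckel} obtains large scattering images in the isosceles three-body
problem, and Lie and Yu \cite{LY} connect any two collision-free shapes for
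planar strong force potentials. Montgomery's book \cite{Montgomery} discusses
the Newtonian problem at length.

\section{Change of scale weakening the interaction}\label{sec_scale}

Let $m_i>0$ be the masses and put $q_{ij}=q_i-q_j$. We use
$$\E=\Big\{q\in(\R^d)^n:\sum_i m_iq_i=0\Big\},\qquad
\Eh=\{q\in\E:q_{ij}\ne0\text{ for }i\ne j\}.$$
Norms, gradients and orthogonality in $\E$ refer to the mass inner product
$\ip{q,q'}=\sum_i m_i\,q_i\cdot q_i'$. The equations of motion are
\begin{equation}\label{eq_newton}
\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_{ij}|}.
\end{equation}
Along a bi-hyperbolic solution $q(t)/t$ tends to $A$ in the past and to $A'$ in
the future. Hence $U(q(t))\to0$ at both ends, and conservation of
$\frac12\|\dot q\|^2-U(q)$ gives $A'\in S_A$.

\begin{definition}
For $R,K>0$, let $\HS_{R,K}(A)\subset\HS(A)$ be the set of outgoing velocities
of those bi-hyperbolic solutions with incoming velocity $A$ which satisfy
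$\|q\|>R$ and $U(q/\|q\|)<K$ at all times.
\end{definition}

The force $\nabla U$ is homogeneous of degree $-2$. So if $\ep>0$ and
\begin{equation}\label{eq_scaled}
\ddot x=\ep\nabla U(x),
\end{equation}
then $q(t)=\ep^{-1}x(\ep t)$ solves \eqref{eq_newton} and has the same limiting
velocities as $x$. At $\ep=0$ the solutions of \eqref{eq_scaled} are straight
lines.

\section{Motion along and near a straight line}\label{sec_lines}

Fix $A\in\Eh$ and let $V=A^\perp\subset\E$. Note that $\dim V=\dim S_A$. For
$b\in\E$ let $P_{ij}b\in\R^d$ be the component of $b_{ij}$ perpendicular to
$A_{ij}$. For $b\in V$, the line $\ell_b(t)=At+b$ is free of collisions exactly
when $b$ belongs to
$$\Omega=\{b\in V:P_{ij}b\ne0\text{ for all }i<j\}.$$
Each linear map $P_{ij}$ kills $A$ and is nonzero, because $d\ge2$. Thus it is
nonzero on $V$, and $\Omega$ is open and dense in $V$. For $b\in\Omega$ the set
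$$\Gamma(b)=\Big\{\frac{\ell_b(t)}{1+|t|}:t\in\R\Big\}\cup\{A,-A\}$$
is a compact subset of $\Eh$. Let $K(A,b)$ be the maximum of $U(q/\|q\|)$ over
$q\in\Gamma(b)$.

\begin{example}\label{ex_planar}
Suppose that the $A_i$ lie in a two-dimensional subspace of $\R^d$, and let $J$
be a quarter turn of that plane. Then $JA\in\Omega$, and
$(At+JA)/\sqrt{1+t^2}$ is a rotated copy of $A$ for each $t$. Hence
$K(A,JA)=U(A/\|A\|)$.
\end{example}

{\sc The first-order deflection.} For $b\in\Omega$ define
$$G(b)=\int_\R\nabla U(\ell_b(t))\,dt.$$
We have
$\ip{\nabla U(q),\beta}=-\sum_{i<j}m_im_j\,q_{ij}\cdot\beta_{ij}/|q_{ij}|^3$.
In the term with indices $i,j$, a shift of $t$ replaces $A_{ij}t+b_{ij}$ by
$A_{ij}t+P_{ij}b$. For nonzero perpendicular vectors $a,p\in\R^d$,
$$\int_\R\frac{at+p}{(|a|^2t^2+|p|^2)^{3/2}}\,dt=\frac{2p}{|a|\,|p|^2}.$$
Therefore, for all $\beta\in\E$,
\begin{equation}\label{eq_G}
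\ip{G(b),\beta}=-\sum_{i<j}c_{ij}\,\frac{P_{ij}b\cdot P_{ij}\beta}{|P_{ij}b|^2},
\qquad c_{ij}=\frac{2m_im_j}{|A_{ij}|}>0.
\end{equation}
Taking $\beta=A$ shows that $G(b)\in V$. So $G:\Omega\to V$ is the gradient of
$$W(b)=-\sum_{i<j}c_{ij}\log|P_{ij}b|,$$
and in particular $DG(b):V\to V$ is self-adjoint.

\begin{proposition}\label{prop_weak}
Let $b_0\in\Omega$, $R>0$ and $K>K(A,b_0)$. There are $\ep_0>0$, an open
neighborhood $\CO\subset\Omega$ of $b_0$ and a smooth map
$g:(-\ep_0,\ep_0)\times\CO\to\E$ such that $g(0,b)=G(b)$ and
$$A+\ep g(\ep,b)\in\HS_{R,K}(A)\qquad\text{for }0<\ep<\ep_0,\ b\in\CO.$$
\end{proposition}

\begin{proof}
Choose $\delta>0$ so small that the closed $\delta$-neighborhood $\Gamma_\delta$
of $\Gamma(b_0)$ lies in $\Eh$ and $U(q/\|q\|)<K$ on $\Gamma_\delta$.

We take the acceleration as the unknown. For $z=(b,f)$ in the Banach space
$V\times L^1(\R,\E)$, with norm $\|z\|=\|b\|+\|f\|_{L^1}$, put
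$$Tz(t)=b+\int_0^t\!\int_{-\infty}^s f(\sigma)\,d\sigma\,ds,\qquad
x_z(t)=At+Tz(t).$$
The operator $T$ is linear and $\|Tz(t)\|\le(1+|t|)\|z\|$. So for $z$ in the
open ball $\CB$ of radius $\delta$ about $(b_0,0)$,
\begin{equation}\label{eq_cone}
\frac{x_z(t)}{1+|t|}\in\Gamma_\delta\qquad\text{for all }t\in\R.
\end{equation}
For each $k\ge0$ the derivative $D^k\nabla U$ is homogeneous of degree $-2-k$,
and it is bounded on the compact set $\Gamma_\delta$ by some $C_k$. Hence, for
$z\in\CB$,
$$\big\|D^k\nabla U(x_z(t))\big(Tz_1(t),\dots,Tz_k(t)\big)\big\|
\le\frac{C_k}{(1+|t|)^2}\,\|z_1\|\cdots\|z_k\|.$$
The right side is integrable, so the expression on the left defines a bounded
$k$-linear map $N_k(z)$ with values in $L^1$. Taylor's formula at each fixed
$t$, with the estimate for $k+2$, gives
$$\|N_k(z+w)-N_k(z)-N_{k+1}(z)(w,\cdot)\|\le C_{k+2}\|w\|^2
\qquad(z,\,z+w\in\CB).$$
Thus $N(z):=N_0(z)=\nabla U\circ x_z$ is a smooth map from $\CB$ to $L^1$.

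Now consider the equation
\begin{equation}\label{eq_fixed}
f-\ep N(b,f)=0.
\end{equation}
At $\ep=0$ its solution is $f=0$ and its derivative in $f$ is the identity. The
implicit function theorem provides a smooth solution $f=f(\ep,b)$, with
$(b,f)\in\CB$, for $(\ep,b)$ near $(0,b_0)$. Set
$$g(\ep,b)=\int_\R N\big(b,f(\ep,b)\big)\,dt.$$
Then $g$ is smooth and $g(0,b)=G(b)$.

By \eqref{eq_fixed}, $f$ is continuous and $x=x_{(b,f)}$ solves
\eqref{eq_scaled}. Its velocity $A+\int_{-\infty}^tf$ tends to $A$ in the past
and to $A'=A+\ep g(\ep,b)$ in the future. Letting $t\to+\infty$ in
\eqref{eq_cone} gives $A'\in\Gamma_\delta\subset\Eh$. So for $\ep>0$ the
solution $q(t)=\ep^{-1}x(\ep t)$ of \eqref{eq_newton} is bi-hyperbolic. Again by
\eqref{eq_cone}, it satisfies $U(q/\|q\|)<K$ and
$\|q\|\ge\ep^{-1}\operatorname{dist}(0,\Gamma_\delta)$. The last quantity
exceeds $R$ if $\ep_0$ is small.
\end{proof}

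\section{Hyperbolic Scattering}\label{sec_scattering}

\subsection{The Deflection Map}
By \eqref{eq_G}, the map $G$ is invariant under translation by the subspace
$$Z=\{\beta\in V:P_{ij}\beta=0\text{ for all }i<j\}.$$
The key fact is that, on a dense set, $G$ has no other degeneracy.

\begin{lemma}\label{lem_kernel}
Every nonempty open set $\CO\subset\Omega$ contains a point $b$ with
$\ker DG(b)=Z$.
\end{lemma}

\begin{proof}
Choose $b\in\CO$ where the rank of $DG$ is largest. The rank is then constant
near $b$. By the rank theorem, $G$ restricts to a submersion from a neighborhood
of $b$ onto a submanifold $M\subset V$, with connected fibers. Let $L$ be the
fiber through $b$. Since $DG$ is self-adjoint, for every $y\in L$ we have
$$T_yL=\ker DG(y)=(\operatorname{im}DG(y))^\perp=(T_{G(b)}M)^\perp,$$
where complements are taken in $V$. This space does not depend on $y$.
Therefore $L$ is an open subset of the affine space $b+\ker DG(b)$.

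Let $\beta\in\ker DG(b)$. We have just seen that $G(b+s\beta)=G(b)$ for small
$s$. By \eqref{eq_G}, the rational function
$$\varphi(s)=\sum_{i<j}c_{ij}\,
\frac{(P_{ij}b+sP_{ij}\beta)\cdot P_{ij}\beta}{|P_{ij}b+sP_{ij}\beta|^2}$$
is constant near $s=0$, and so it is constant. On the other hand
$$\lim_{s\to\infty}s\,\varphi(s)=\sum_{i<j,\ P_{ij}\beta\ne0}c_{ij}.$$
For constant $\varphi$ a finite limit must be zero. All the $c_{ij}$ are
positive, so the sum is empty and $\beta\in Z$. The inclusion
$Z\subset\ker DG(b)$ follows from the translation invariance noted above.
\end{proof}

\begin{lemma}\label{lem_parallel}
If $A$ is non-collinear, or if $n=2$, then $Z=\{0\}$.
\end{lemma}

\begin{proof}
Let $\beta\in Z$, so that $\beta_{ij}\in\R A_{ij}$ for all $i\ne j$. Choose
$\lambda$ with $\beta_{12}=\lambda A_{12}$ and put $\gamma=\beta-\lambda A$.
Then $\gamma_{ij}\in\R A_{ij}$ and $\gamma_1=\gamma_2$. If $n\ge3$, number the
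bodies so that $A_3$ is off the line through $A_1$ and $A_2$. The vector
$\gamma_{31}=\gamma_{32}$ is a multiple of both $A_{31}$ and $A_{32}$, so it
vanishes. For $k>3$ the vector $\gamma_{k1}=\gamma_{k2}=\gamma_{k3}$ is a
multiple of each of $A_{k1},A_{k2},A_{k3}$. These are not all parallel, so it
vanishes too. Thus all the $\gamma_i$ are equal, and $\gamma=0$ because
$\gamma\in\E$. Finally $\beta=\lambda A$ is orthogonal to $A$, so $\beta=0$.
\end{proof}

\subsection{Scattering Near Infinity}

\begin{theorem}\label{th_main}
Let $A\in\Eh$ be non-collinear, or let $n=2$. Let $b_0\in\Omega$, $R>0$ and
$K>K(A,b_0)$. Then the interior of $\HS_{R,K}(A)$ in $S_A$ is nonempty and has
$A$ in its closure.
\end{theorem}

\begin{proof}
Take $\CO$ and $g$ from Proposition~\ref{prop_weak}. By
Lemmas~\ref{lem_kernel} and~\ref{lem_parallel} there is $b\in\CO$ at which
$D_bg(0,b)=DG(b)$ is injective. Then $D_bg(\ep,b)$ is injective for all small
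$\ep>0$. For such $\ep$ the map
$$A+\ep g(\ep,\cdot):\CO\to S_A$$
has injective derivative at $b$ and takes its values in $\HS_{R,K}(A)$. Since
$\dim\CO=\dim S_A$, it is a local diffeomorphism at $b$. So $A+\ep g(\ep,b)$ is
an interior point of $\HS_{R,K}(A)$. These points converge to $A$ as $\ep\to0$.
\end{proof}

\begin{remark}
Theorem~\ref{th_main} contains all the forms of the openness theorem in
\cite{DMMY}. There the scattering relation is phrased in terms of $1/\|q\|$, the
shape $q/\|q\|$, and the radial and tangential velocities. Along our solutions
these variables tend to $(0,-A/\|A\|,-\|A\|,0)$ in the past and to
$(0,A'/\|A'\|,\|A'\|,0)$ in the future, as that definition requires.

For $n\ge3$ the excluded $A$ are the zeros of the nonzero polynomial
$\sum_{i<j<k}|A_{ij}\wedge A_{ik}|^2$, which can serve as the analytic function
in \cite[Theorem~5.6]{DMMY}. The threshold for $K$ used there is the maximum of
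$U$ on a certain collision-free half great circle from $-A/\|A\|$ to $A/\|A\|$.
It equals $K(A,b_0)$ when $b_0$ is the midpoint of that arc. For planar $A$,
Example~\ref{ex_planar} allows every $K>U(A/\|A\|)$, as in
\cite[Theorem~5.5]{DMMY}.
\end{remark}

{\sc What Remains Open?} Montgomery \cite{Montgomery} asks whether $\HS(A)$ is
dense in $S_A$. Our solutions are only slightly deflected, so they do not answer
this. They suggest a local question, whose answer is yes for two bodies.

\begin{problem}
For $n\ge3$, is $\HS(A)\cup\{A\}$ a neighborhood of $A$ in $S_A$?
\end{problem}

\appendix

\section{Collinear Configurations}

When $A$ is collinear and $n\ge3$, the space $Z$ is not zero, and the
first-order deflection has no component along it. The second-order deflection
supplies the missing directions.

\begin{theorem}
The conclusion of Theorem~\ref{th_main} holds for every $A\in\Eh$.
\end{theorem}

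\begin{proof}
It remains to treat $n\ge3$ and $A_i=a_ie$, where $e$ is a unit vector and
$a_1<\dots<a_n$. Let $e'$ be a unit vector perpendicular to $e$. Every
$b\in\Omega$ satisfies $K(A,b)\ge U(A/\|A\|)$, so by Example~\ref{ex_planar} it
is enough to consider $b_0=(a_1e',\dots,a_ne')$. Take $\CO$ and $g$ as
constructed in Proposition~\ref{prop_weak}.

Write $V=Y\oplus Z$ as an orthogonal sum, and let $\Pi_Y,\Pi_Z$ be the
orthogonal projections of $\E$ onto the summands. By \eqref{eq_G}, $G$ takes its
values in $Y$. Hence $\Psi=\Pi_Yg+\ep^{-1}\Pi_Zg$ extends smoothly to $\ep=0$,
with
$$\Psi(0,b)=G(b)+H(b),\qquad H(b)=\Pi_Z\,\partial_\ep g(0,b).$$
We will show that
\begin{equation}\label{eq_negative}
\ip{DH(b_0)\zeta,\zeta}<0\qquad\text{for all nonzero }\zeta\in Z.
\end{equation}

{\bf Step 1.} [Why \eqref{eq_negative} suffices.] The inequality persists near
$b_0$. By Lemma~\ref{lem_kernel} it therefore holds at some $b\in\CO$ with
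$\ker DG(b)=Z$. If $D_b\Psi(0,b)\beta=0$, then the $Y$-component of this
equation gives $\beta\in Z$, and the $Z$-component then gives $\beta=0$. So
$D_b\Psi(\ep,b)$ is injective for small $\ep$. For fixed $\ep>0$, the map $\Psi$
is $g$ followed by a linear map, so $D_bg(\ep,b)$ is injective as well. The
proof of Theorem~\ref{th_main} now applies.

{\bf Step 2.} [A formula for $DH$.] Write $U=\sum_\alpha U_\alpha$, where
$\alpha=\{i,j\}$ runs over the pairs of bodies. Put
$F_\alpha=\nabla U_\alpha\circ\ell_b$ and $F=\sum_\alpha F_\alpha$. Equation
\eqref{eq_fixed} gives $\partial_\ep f(0,b)=F$, and so
$$\partial_\ep g(0,b)=\int_\R D\nabla U(\ell_b(t))\,y(t)\,dt,\qquad y=T(0,F).$$
Fix $\zeta\in Z$ and define $\lambda_\alpha=\lambda_{ij}$ by
$\zeta_{ij}=\lambda_{ij}A_{ij}$. Since $U_\alpha$ depends only on $q_{ij}$,
replacing $b$ by $b+s\zeta$ replaces $F_\alpha(t)$ by
$F_\alpha(t+s\lambda_\alpha)$. In particular
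$D\nabla U(\ell_b)\zeta=\sum_\alpha\lambda_\alpha\dot F_\alpha$. We use the
symmetry of $D\nabla U$ and integrate by parts. There are no boundary terms,
because $F_\alpha=O(t^{-2})$ and $y=O(|t|)$. The result is
$$\ip{H(b),\zeta}=-\sum_{\alpha,\gamma}\lambda_\alpha
\int_\R\int_{-\infty}^{t}\ip{F_\alpha(t),F_\gamma(\sigma)}\,d\sigma\,dt.$$
Shifting both variables of integration, we see that $\ip{H(b+s\zeta),\zeta}$ is
given by the same expression with the upper limit $t$ changed to
$t+s(\lambda_\gamma-\lambda_\alpha)$. The $F_\alpha$ are continuous, bounded and
integrable, so we may differentiate at $s=0$. Symmetrizing in $\alpha$ and
$\gamma$ then gives
\begin{equation}\label{eq_DH}
\ip{DH(b)\zeta,\zeta}=\frac12\sum_{\alpha,\gamma}
(\lambda_\alpha-\lambda_\gamma)^2\int_\R\ip{F_\alpha,F_\gamma}\,dt.
\end{equation}

{\bf Step 3.} [The sign at $b_0$.] Only pairs $\alpha,\gamma$ with exactly one
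body in common contribute to \eqref{eq_DH}. At $b=b_0$ the relative positions
along the line are $a_{ij}(te+e')$, where $a_{ij}=a_i-a_j$. So for distinct
$i,j,k$,
$$\ip{F_{\{i,j\}},F_{\{i,k\}}}
=m_im_jm_k\,\frac{a_{ij}a_{ik}}{|a_{ij}a_{ik}|^3}\,\frac1{(1+t^2)^2},$$
and the last factor has integral $\pi/2$. Group the terms of \eqref{eq_DH} by
triples $i<j<k$. For one such triple put
$$u=a_j-a_i,\qquad v=a_k-a_j,\qquad w=u+v,\qquad
\mu=\lambda_{ij}-\lambda_{jk}.$$
From $\zeta_{ik}=\zeta_{ij}+\zeta_{jk}$ we get
$w\lambda_{ik}=u\lambda_{ij}+v\lambda_{jk}$. Thus
$\lambda_{ij}-\lambda_{ik}=v\mu/w$ and $\lambda_{ik}-\lambda_{jk}=u\mu/w$. The
triple contributes $\frac\pi2m_im_jm_k$ times
$$\frac{(v\mu/w)^2}{u^2w^2}+\frac{(u\mu/w)^2}{v^2w^2}-\frac{\mu^2}{u^2v^2}
=\frac{u^4+v^4-(u+v)^4}{u^2v^2w^4}\,\mu^2.$$
Since $u,v>0$, this is negative unless
$\lambda_{ij}=\lambda_{jk}=\lambda_{ik}$. If these equalities hold for every
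triple, then all the $\lambda_\alpha$ agree, and
$\zeta\in\R A\cap V=\{0\}$. This proves \eqref{eq_negative}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chazy} J.~Chazy, \emph{Sur l'allure du mouvement dans le probl\`eme des
trois corps quand le temps cro\^{\i}t ind\'efiniment}, Ann. Sci. \'Ecole Norm.
Sup. (3) \textbf{39} (1922), 29--130.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Scattering Theory of
Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{DMMY} N.~Duignan, R.~Moeckel, R.~Montgomery and G.~Yu,
\emph{Chazy-type asymptotics and hyperbolic scattering for the $n$-body
problem}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 255--297;
arXiv:1910.05871.

\bibitem{FKM} J.~F\'ejoz, A.~Knauf and R.~Montgomery, \emph{Classical $n$-body
scattering with long-range potentials}, Nonlinearity \textbf{34} (2021);
arXiv:2103.13717.

\bibitem{HN} P.~Hartman and L.~Nirenberg, \emph{On spherical image maps whose
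Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem{Jollivet} A.~Jollivet, \emph{Inverse scattering at high energies for
the multidimensional Newton equation in a long range potential},
arXiv:1306.3638.

\bibitem{LY} J.~Lie and G.~Yu, \emph{Hyperbolic scattering in the planar
$n$-body problem with homogeneous strong force potentials}, arXiv:2611.02781.

\bibitem{MV} E.~Maderna and A.~Venturelli, \emph{Viscosity solutions and
hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math.
(2) \textbf{192} (2020), 499--550.

\bibitem{Moeckel} R.~Moeckel, \emph{Scattering in the positive energy isosceles
three-body problem}, arXiv:2602.17506.

\bibitem{Montgomery} R.~Montgomery, \emph{Four Open Questions for the $N$-Body
Problem}, Cambridge University Press, 2025.

\bibitem{Novikov} R.~G. Novikov, \emph{Small angle scattering and X-ray
transform in classical mechanics}, Ark. Mat. \textbf{37} (1999), 141--169.

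\end{thebibliography}

\end{document}
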